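\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\ce}{\mathcal{E}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\RRe}{\operatorname{Re}}
\newcommand{\IIm}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{Dom}}

\begin{document}

\begin{center}
{\large\bf Failure of H\"older estimates for elasticity\\
with mixed boundary conditions on Lipschitz domains}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
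\end{center}

\begin{quote}\small
{\sc Abstract}.
The H\"older theory of mixed boundary value problems does not extend from real
scalar equations to three-dimensional linear elasticity, even for homogeneous
materials. For every constant elasticity tensor and every $p>6$ we construct a
Lipschitz domain, a Dirichlet part and a smooth load for which the displacement
is not in $L^p$. The exponent $6$ is optimal. For every isotropic material,
unbounded solutions of the elliptic and of the parabolic problem already occur on
a Lipschitz polyhedron which is clamped on two faces. They also occur for a scalar
equation with constant complex coefficients on a cube.
\end{quote}

\section{Introduction}

We consider the parabolic problem
\begin{equation}\label{e-prob}
\begin{aligned}
u'-\operatorname{div}(\ca\nabla u)&=f &&\text{in }(0,T)\times\Omega,\\
u&=0 &&\text{on }(0,T)\times D,\\
(\ca\nabla u)\nu&=0 &&\text{on }(0,T)\times(\partial\Omega\setminus D),\\
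u(0)&=u_0 &&\text{in }\Omega,
\end{aligned}
\end{equation}
and its stationary counterpart. Here $\Omega\subset\R^3$ is a bounded Lipschitz
domain with outer normal $\nu$, the set $D\subset\partial\Omega$ is closed, and
$\ca$ is \emph{constant}. The main case is linear elasticity, where the stationary
solution is the displacement of a homogeneous body which is clamped on $D$ and
free elsewhere. We prove that for every elasticity tensor and every $p>6$ there
are $\Omega$, $D$ and $f\in C_c^\infty(\Omega)$ such that this displacement is
not in $L^p(\Omega)$. So the Sobolev embedding $W^{1,2}\subset L^6$ gives the best
integrability which is valid on all Lipschitz domains. For isotropic materials we
also find a Lipschitz polyhedron, clamped on two of its faces, with unbounded
displacements and an unbounded eigenfunction.

For real scalar equations the situation is the opposite. Building on \cite{ER},
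Disser, ter Elst and Rehberg \cite{DER} proved H\"older continuity in space and
time for measurable coefficients under very weak geometric assumptions, and
B\"ohnlein, Ciani and Egert \cite{BCE} obtained Gaussian H\"older kernel bounds in
a still wider setting. All our examples satisfy the geometric assumptions of
\cite{DER}. It is classical that the De Giorgi--Nash theorem fails for systems
\cite{DeG} and for complex coefficients \cite{MNP}, \cite{Fre}, and that the
Sobolev exponent is then critical \cite{HMM}. Those examples, however, need
discontinuous coefficients or dimension at least five.

For homogeneous isotropic elasticity in three dimensions the known results
suggest continuity. On every Lipschitz domain, Dahlberg and Kenig \cite{DK}
obtained H\"older estimates for the pure Dirichlet problem and for the pure
traction problem. Corresponding results at vertices can be found in \cite{KMR}.
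The mixed problem has been treated in the plane \cite{OB}, and in space under
geometric restrictions where the two boundary parts meet \cite{Nic}, \cite{BM}.
Taylor, Kim and Brown \cite{TKB} derived Gaussian bounds for the mixed problem
from a H\"older estimate for local solutions, which enters as a hypothesis. In
general one has $W^{1,q}$ estimates for some $q>2$ which depends on the domain
\cite{HMW}, \cite{HJKR}, and a semigroup on $L^p$ for $\frac65\le p\le6$, compare
\cite{Tol}. To our knowledge it was not known whether the displacement is always
bounded. Our results show that it is not, that the hypothesis of \cite{TKB} can
fail on a polyhedron, and that neither of the two general ranges of exponents can
be enlarged.

The reason is that a clamped patch next to a free boundary can act as the pivot of
a lever. In three dimensions, moving a region of diameter $r$ by an amount $a$
costs an energy of order $a^2r$. Hence levers which double the displacement while
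dividing the size by four are exactly critical. The work lies in realizing such a
mechanism under a Lipschitz graph, where every part is rooted in the bulk. For the
polyhedron we instead perturb the exponent $0$ of the rigid translations by thin
conical Dirichlet sets. This idea goes back to Maz'ya, Nazarov and Plamenevskii
\cite{MNP}, who used it for the Dirichlet problem in higher dimensions. It also
shows that the coefficients in \cite{DER} cannot be allowed to be complex, even if
they are constant and $\Omega$ is a cube.

Section~\ref{s-pr} fixes the setting and recalls two standard estimates. The sharp
result on Lipschitz domains is proved in Section~\ref{s-lip}. The examples on
polyhedra are constructed in Section~\ref{s-poly}, which is independent of
Section~\ref{s-lip}.

\section{Preliminary results}\label{s-pr}

We write $H=\{x\in\R^3:x_3>0\}$ and think of $x_3$ as the depth. Further,
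$B_r=B(0,r)$, the standard basis is $e_1,e_2,e_3$, and $\langle v\rangle_F$ is the
mean value of $v$ over $F$. The products $\xi\cdot\eta$ of vectors and $X:Y$ of
matrices are bilinear.

A \emph{Lipschitz domain} is locally the epigraph of a Lipschitz function in
suitable orthogonal coordinates. We use the following elementary criterion. If
$\emptyset\ne\co\subsetneq\R^3$ is open and $\co+\Gamma\subset\co$ for a non-empty
open convex cone $\Gamma$, then $\co$ is a Lipschitz epigraph in every direction
of $\Gamma$.

\begin{definition}
Let $\Omega$ be a bounded Lipschitz domain. A non-empty closed set
$D\subset\partial\Omega$ is \emph{admissible} if there is a $c>0$ such that for
all $x\in D$ and $r\in(0,1]$ there is a $y\in D$ with $B(y,cr)\subset B(x,r)$ and
$B(y,cr)\cap\partial\Omega\subset D$.
\end{definition}

\begin{remark}
Such a pair $(\Omega,D)$ has all the geometric properties required in \cite{DER}.
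The bi-Lipschitz charts and the outer volume condition come from the Lipschitz
boundary. The balls $B(y,cr)$ give the measure condition at the interface and the
Ahlfors--David condition.
\end{remark}

Let $D$ be admissible and let $W^{1,2}_D$ be the space of all
$u\in W^{1,2}(\Omega;\C^m)$ whose trace vanishes on $D$. It coincides with the
closure of the smooth functions vanishing near $D$, see \cite{BMMM}. We consider
two types of constant coefficients.
\begin{itemize}
\item[(E)] $m=3$ and $\ca$ is an \emph{elasticity tensor}, that is, a real
symmetric linear map on the $3\times3$ matrices which vanishes on the skew
matrices and is positive definite on the symmetric ones. It is \emph{isotropic} if
$\ca X=\mu(X+X^T)+\lambda(\operatorname{tr}X)I$ with $\mu>0$ and $3\lambda+2\mu>0$.
\item[(S)] $m=1$ and $\ca\nabla u=\nabla u+b\,(\partial_3u,0,-\partial_1u)$, where
$b\in\C$ and $|\IIm b|<1$. Then
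$\RRe(\ca\xi\cdot\overline\xi)\ge(1-|\IIm b|)|\xi|^2$.
\end{itemize}
In case (E) put $\ce u=\frac12(\nabla u+\nabla u^T)$. A \emph{rigid motion} is an
affine map $\cR$ with $\ce\cR=0$. We need Korn's inequalities in the following
form, see \cite{KO}.

\begin{lemma}\label{l-korn}
Let $B\subset\R^3$ be a bounded Lipschitz domain with diameter $t$ and let
$v\in W^{1,2}(B;\C^3)$.
\begin{itemize}
\item[\rm(a)] There is a rigid motion $\cR$ with
$\|\nabla(v-\cR)\|_{L^2}+t^{-1}\|v-\cR\|_{L^2}\le C\|\ce v\|_{L^2}$.
If $B$ is convex, then $C$ depends only on the ratio of $t$ to the inradius.
\item[\rm(b)] If $v$ vanishes on a given non-empty relatively open subset of
$\partial B$, then
$\|\nabla v\|_{L^2}+t^{-1}\|v\|_{L^2}+\|v\|_{L^6}\le C\|\ce v\|_{L^2}$.
\end{itemize}
The constants are invariant under translations and dilations.
\end{lemma}

In both cases, therefore, the form $\int_\Omega\ca\nabla u:\overline{\nabla v}$ is
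coercive on $W^{1,2}_D$. The associated operator $A$ in $L^2$ is invertible, and
$-A$ generates an exponentially stable holomorphic semigroup. The stationary
solution of \eqref{e-prob} is $A^{-1}f$. In case (E) the operator $A$ is
self-adjoint with compact resolvent.

Finally we recall the regularity at a flat free boundary, see \cite[Chapter~4]{McL}.

\begin{lemma}\label{l-flat}
Let $U\in W^{1,2}(H\cap B_r)$ and suppose that $\int\ca\nabla U:\nabla\phi=0$ for
all $\phi\in W^{1,2}(H\cap B_r)$ which vanish on $H\cap\partial B_r$. Then $U$ is
smooth on $\overline H\cap B_r$ and
\[
\sup_{H\cap B_{r/2}}\bigl(|U|^2+r^2|\nabla U|^2\bigr)
\le Cr^{-3}\int_{H\cap B_r}\bigl(|U|^2+r^2|\nabla U|^2\bigr),
\]
where $C$ depends only on $\ca$.
\end{lemma}

\section{Failure of $L^p$ estimates on Lipschitz domains}\label{s-lip}

The first main result holds for every homogeneous material.

\begin{theorem}\label{t-main}
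Let $\ca$ be an elasticity tensor and $p\in(6,\infty)$. Then there are a bounded
Lipschitz domain $\Omega\subset\R^3$, an admissible set $D\subset\partial\Omega$
and an $f\in C_c^\infty(\Omega)$ such that $A^{-1}f\notin L^p$.
\end{theorem}

By the Sobolev embedding, for every $q>2$ there is also an example with
$A^{-1}f\notin W^{1,q}$. For the parabolic problem we obtain the following.

\begin{corollary}\label{c-sg}
Let $\ca$ be an elasticity tensor and $p\in(1,\frac65)\cup(6,\infty)$. Then there
are $\Omega$ and $D$ as above such that $(e^{-tA})_{t>0}$ is not consistent with a
$C_0$-semigroup on $L^p$. In particular, it has no Gaussian upper bounds.
\end{corollary}

In the proof all functions are real. We fix a large integer $N$, and $C$ denotes
constants which depend only on $\ca$. Set
\begin{gather*}
t_n=4^{-n},\qquad k=2N^{2/N},\qquad \eps=N^{-10},\qquad L=N^{10},\\
R_1=2L,\qquad R_2=N^{20},\qquad \sigma=t_{N+1}/R_2 .
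\end{gather*}
For large $N$ one has
\begin{equation}\label{e-k}
2\le k\le3,\qquad k^N=2^NN^2,\qquad k^{2n}t_n\le N^4\quad(0\le n\le N).
\end{equation}

We dig a pit of depth $L$ into $H$ and leave a wall standing in it. The wall is
attached to the side $x_1=1$ of the pit and has thin vertical hinges at $x_1=t_n$.
Precisely, let $h(s)=\eps s+\min_{0\le n\le N+1}|s-t_n|$ and
\begin{gather*}
F=\{(x_1,x_2):t_{N+1}<x_1\le1,\ 0<x_2<h(x_1)\},\\
Q=(0,2t_{N+1})\times(-t_{N+1},t_{N+1}),\\
\co_0=\Bigl(\bigl((\R^2\setminus[-1,1]^2)\cup F\cup Q\bigr)\times(0,\infty)\Bigr)
\cup\{x_3>L\}.
\end{gather*}
To slant the vertical faces slightly, put $\varsigma=\eps t_{N+1}/(2L)$ and
\[
\Gamma=\{\xi:|\xi_1|<\varsigma\xi_3,\ 0<\xi_2<\varsigma\xi_3\},
\qquad \co_1=\co_0+\Gamma .
\]
Then $\co_0\subset\co_1\subset H$. Down to the depth $L$, adding $\Gamma$ changes
each horizontal coordinate by less than $\eps t_{N+1}/2$, and it never decreases
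$x_2$. For $0\le n\le N$ define the pivots
\[
s_n=\frac{kt_n+t_{n+1}}{k+1},\qquad
D_n=\{x:|x_1-s_n|\le\eps t_n,\ x_2=0,\ 0\le x_3\le t_n\}.
\]
Note that $3t_{n+1}\le s_n\le\frac{13}4t_{n+1}$ and
\begin{equation}\label{e-lever}
t_{n+1}-s_n=-k(t_n-s_n).
\end{equation}
We repeat the construction on the flat top of the block $Q\times(0,\infty)$. With
$q=t_{N+1}e_1$ and $\Lambda x=q+\sigma x$ let
\[
\co=\bigcap_{j\ge0}\Lambda^j\co_1,\qquad
D=\overline{\bigcup_{j\ge0}\Lambda^j(D_0\cup\dots\cup D_N)},\qquad
\Omega=\co\cap(-2R_2,2R_2)^3 .
\]

\begin{lemma}\label{l-geom}
The set $\Omega$ is a Lipschitz domain and $D$ is admissible. Moreover,
$H\setminus\co\subset B_{R_1}$, $D\subset B_2$, and
\begin{equation}\label{e-self}
\co\cap\Lambda B_{R_2}=\Lambda(\co\cap B_{R_2}),\qquad
D\cap\Lambda B_{R_2}=\Lambda D .
\end{equation}
\end{lemma}

\begin{proof}
The pit $P=H\setminus\co_1$ lies in $[-1,1]^2\times(0,L]\subset B_{R_1}$. The ball
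$\Lambda B_{R_2}=B(q,t_{N+1})\subset B_1$ meets neither $P$ nor any $D_n$. Since
$H\setminus\co=\bigcup_j\Lambda^jP$, the inclusions and \eqref{e-self} follow. The
sets $\Lambda^jP$ accumulate only at the fixed point of $\Lambda$, which lies in
$\partial H$. So $\co$ is open. Also $\co+\Gamma\subset\co$, whence $\co$ is a
Lipschitz epigraph. It coincides with $H$ near the boundary of the cube. Thus
$\Omega$ is a Lipschitz domain.

Near $D_n$ the set $\co$ coincides with $\{x_2>0,\ x_3>0\}$. Hence every
$\Lambda^jD_n$ is a rectangle in a flat face of $\Omega$. Let $x\in D$ and
$r\le1$. If $x\in\Lambda^jD_n$ and $r\le4\sigma^j$, we find the required ball by
means of this rectangle. Otherwise choose $i$ with $4\sigma^i<r\le4\sigma^{i-1}$.
Then $x\in\Lambda^iB_2\subset B(x,r)$, and we use the rectangle $\Lambda^iD_0$.
\end{proof}

We first show that the wall has a motion of very small energy.

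\begin{lemma}\label{l-soft}
There is a locally Lipschitz function $\Phi\colon\co\to\R^3$ which vanishes on
$D$, equals $e_2$ on $\{x_1\ge1\}$ and outside $B_{R_1}$, and satisfies
$\|\ce\Phi\|_{L^2(\co)}^2\le CN^{-5}$.
\end{lemma}

\begin{proof}
Fix a smooth $\psi$ with $\psi=1$ on $[0,\frac12]$ and $\psi=0$ on $[1,\infty)$.
For $0\le n\le N+1$ set
\[
w_n(x_3)=1+\bigl((-k)^n-1\bigr)\psi\bigl(x_3/(Lt_n)\bigr).
\]
For $0\le n\le N$ let $l_n(x_1,x_3)$ be affine in $x_1$, with the value $w_n$ at
$t_n$ and $w_{n+1}$ at $t_{n+1}$. Let $l_{-1}=1$, and note that $w_0=1$.

We glue these functions in the intervals $J_n=[(1-2\eps)t_n,(1-\eps)t_n]$, where
$0\le n\le N$. Take a smooth $\chi$ with $\chi=0$ on $(-\infty,-2]$ and $\chi=1$
on $[-1,\infty)$, and put
\[
w=l_n+\chi\Bigl(\frac{x_1-t_n}{\eps t_n}\Bigr)(l_{n-1}-l_n)\qquad(x_1\in J_n).
\]
Put $w=l_n$ between $J_{n+1}$ and $J_n$, $w=l_N$ to the left of $J_N$, and $w=1$
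to the right of $J_0$. Then $w$ is smooth, and $w=1$ if $x_1\ge1-\eps$ or
$x_3\ge L/4$. We use the Kirchhoff plate ansatz
\[
\Phi_0=(-x_2\partial_1w,\ w,\ -x_2\partial_3w)
\]
on $\co_1\cap\bigl((-\frac12,1)\times(-\frac12,\frac12)\times(0,L)\bigr)$, and set
$\Phi_0=e_2$ on the rest of $\co_1$. The two definitions match, because $\co_1$
meets the boundary of this box only where $w$ is locally equal to $1$. In the box
one has $|\ce\Phi_0|=|x_2|\,|\nabla^2w|$.

Where $w=l_n$, we have $|x_2|\le Ct_n$ and $|\nabla^2w|\le Ck^n/(Lt_n^2)$, since
$\partial_1^2l_n=0$. There $\nabla^2w$ is supported in a set of volume at most
$CLt_n^3$. This part contributes at most $Ck^{2n}t_n/L$ to $\int|\ce\Phi_0|^2$.

On $J_n$ we have $|x_2|\le C\eps t_n$. Moreover $|\nabla^2w|\le Ck^n/(\eps t_n^2)$,
because $l_{n-1}-l_n$ vanishes at $x_1=t_n$. The support has volume at most
$C\eps^2Lt_n^3$. This part contributes at most $C\eps^2Lk^{2n}t_n$.

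It remains to enforce the Dirichlet condition. On the $\eps t_n$-neighbourhood of
$D_n$ one has $w_n=(-k)^n$ and $w_{n+1}=(-k)^{n+1}$. By \eqref{e-lever}, $\Phi_0$
is there an infinitesimal rotation about the line $\{x_1=s_n,\ x_2=0\}$, and
$|\Phi_0|\le C\eps k^n$. Multiplying by a cut-off function which vanishes on $D_n$
and equals $1$ outside this neighbourhood costs at most $C\eps^2k^{2n}t_n$. The
rest of $D$ lies in $\Lambda B_{R_1}$. On $\Lambda B_{2R_1}$ the function $\Phi_0$
is rigid and bounded by $Ck^N$, so cutting it off on $\Lambda B_{R_1}$ costs at
most $Ck^{2N}\sigma R_1$. By \eqref{e-k} the resulting function $\Phi$ satisfies
\[
\|\ce\Phi\|_{L^2}^2\le C\eps\sum_{n=0}^Nk^{2n}t_n+Ck^{2N}\sigma R_1
\le CN^{-5}+CN^{-6}.\qedhere
\]
\end{proof}

Next we show that every motion of small energy is amplified by the levers. The
tops of the hinges are the rectangles
\[
F_n=\{x:x_1=t_n,\ 0<x_2<\eps t_n,\ 0<x_3<t_n\}\qquad(0\le n\le N).
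\]
We shall use the following trace estimate. Let $B=\omega\times(0,t)$, where
$\omega\subset\R^2$ is convex with diameter and inradius comparable to $t$. Let
$F'=J\times(0,t')$, where $J\subset\partial\omega$ is a segment of length
comparable to $\eps t$ and $t/4\le t'\le t$. Then
\begin{equation}\label{e-thin}
\langle|v|^2\rangle_{F'}\le CN\,t^{-1}\int_B\bigl(|\nabla v|^2+t^{-2}|v|^2\bigr).
\end{equation}
Indeed, take $t=1$. For fixed $x_3$, H\"older's inequality and the trace embedding
$W^{1,2}(\omega)\subset L^{20}(\partial\omega)$ give
$\langle|v|^2\rangle_J\le C\eps^{-1/10}\|v\|_{W^{1,2}(\omega)}^2$. Now integrate
over $x_3$.

Let $Z=H\cap(B_{R_2}\setminus\overline{B_{R_2/2}})$ and define
\[
\|v\|_*^2=R_2^{-3}\int_Z\bigl(|v|^2+R_2^2|\nabla v|^2\bigr),\qquad
\cR_*(x)=e_2+\frac{\sigma}{t_{N+1}-s_N}(-x_2,x_1,0).
\]
Then $\cR_*$ is a rigid motion with $|\nabla\cR_*|\le C/R_2$, and
$|\cR_*-e_2|\le\frac12$ on $B_{R_2}$.

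\begin{lemma}\label{l-chain}
Let $u\in W^{1,2}(\co\cap B_{R_1})$ vanish on $D$. Put
$E=\|\ce u\|_{L^2(\co\cap B_{R_1})}$ and $a_0=\langle u_2\rangle_{F_0}$. Then there
is an $\alpha\in\R$ such that
\[
|(-k)^{-N-1}\alpha-a_0|\le CNE,\qquad
\|u\circ\Lambda-\alpha\cR_*\|_*\le C\,2^NN^{1/2}E .
\]
\end{lemma}

\begin{proof}
For $n<N$ let
\[
Y_n=\{t_{n+1}<x_1<t_n,\ 0<x_2<h(x_1),\ 0<x_3<t_n\}.
\]
This is a convex prism with diameter and inradius comparable to $t_n$. Let $Y_N$
be the union of the analogous prism over $\frac32t_{N+1}<x_1<t_N$ and of the set
$(Q\times(0,t_N))\setminus\overline{B(q,t_{N+1}/2)}$. The second piece has a fixed
shape, and the two pieces share a ball of radius comparable to $t_N$. So
Lemma~\ref{l-korn}(a) holds on all $Y_n$ with a uniform constant. The $Y_n$ are
disjoint subsets of $\co\cap B_{R_1}$, and $\Lambda Z\subset Y_N$.

Let $\cR_n$ be the rigid motion which Lemma~\ref{l-korn}(a) gives on $Y_n$, and set
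\[
\delta_n=N^{1/2}2^n\|\ce u\|_{L^2(Y_n)} .
\]
By \eqref{e-thin}, the mean of $|u-\cR_n|^2$ is at most $C\delta_n^2$ over $D_n$,
over $F_n$ and, if $n<N$, over $F_{n+1}$. In particular
$\langle|\cR_n|^2\rangle_{D_n}\le C\delta_n^2$. Since $\cR_n$ is affine, Jensen's
inequality gives the same bound on the central segment
$\{(s_n,0,x_3):0<x_3<t_n\}$. Hence there is a $\theta_n\in\R$ such that the
rotation
\[
\cm_n(x)=\theta_n(-x_2,\ x_1-s_n,\ 0)
\]
satisfies $|\cR_n-\cm_n|+t_n|\nabla(\cR_n-\cm_n)|\le C\delta_n$ on $Y_n$.

Put $a_n=\langle u_2\rangle_{F_n}$ for $n\le N$, and
$a_{N+1}=\alpha=\theta_N(t_{N+1}-s_N)$. Then $a_n$ and $a_{n+1}$ differ from
$\theta_n(t_n-s_n)$ and $\theta_n(t_{n+1}-s_n)$, respectively, by at most
$C\delta_n$. So $|a_{n+1}+ka_n|\le C\delta_n$ by \eqref{e-lever}. As $k\ge2$, it
follows that
\[
|(-k)^{-N-1}\alpha-a_0|\le C\sum_{n=0}^Nk^{-n}\delta_n
\le CN^{1/2}\sum_{n=0}^N\|\ce u\|_{L^2(Y_n)}\le CNE .
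\]
Finally $\cm_N\circ\Lambda=\alpha\cR_*$ and $\Lambda Z\subset Y_N$. Therefore
$\|u\circ\Lambda-\alpha\cR_*\|_*\le C\delta_N$.
\end{proof}

We call $u\in W^{1,2}(\co\cap B_{R_2})$ a \emph{local solution} if it vanishes on
$D$ and $\int\ca\nabla u:\nabla\phi=0$ for all $\phi\in W^{1,2}(\co\cap B_{R_2})$
which vanish on $D$ and on $H\cap\partial B_{R_2}$. By \eqref{e-self}, the function
$u\circ\Lambda$ is then again a local solution. We say that $u$ has
\emph{amplitude} $\alpha\ne0$ if
\[
\|u-\alpha\cR_*\|_*\le N^{-2}|\alpha| .
\]

\begin{proposition}\label{p-amp}
Let $N$ be sufficiently large. If a local solution $u$ has amplitude $\alpha_0$,
then $u\circ\Lambda$ has an amplitude $\alpha$ with $|\alpha|\ge2^N|\alpha_0|$.
\end{proposition}

\begin{proof}
We may assume that $\alpha_0=1$.

\smallskip\noindent
{\bf Step 1.} {\em Comparison with the half-space.}
Let $U$ minimize $\int_{H\cap B_{R_2}}\ca\nabla U:\nabla U$ among all functions
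which agree with $u$ on $H\cap\partial B_{R_2}$. One competitor is
$\widetilde U=\cR_*+\chi(u-\cR_*)$, where the cut-off function $\chi$ vanishes on
$B_{R_2/2}$ and equals $1$ near $\partial B_{R_2}$. So
$\|\ce U\|_{L^2}\le CR_2^{1/2}N^{-2}$. Apply Lemma~\ref{l-korn}(b) to
$U-\widetilde U$, and then Lemma~\ref{l-flat} to $U-\cR_*$. With $\xi=U(0)$ we
obtain
\begin{equation}\label{e-U}
|\xi-e_2|\le CN^{-2},\qquad |\nabla U|\le C/R_2\quad\text{on }H\cap B_{R_2/2}.
\end{equation}
Choose cut-off functions $\zeta_0$ and $\zeta$ which vanish on $B_2$ and $B_{R_1}$
and equal $1$ outside $B_3$ and $B_{2R_1}$, respectively. Define
\[
\Psi=\xi_2\Phi+\zeta_0(\xi-\xi_2e_2)+\zeta(U-\xi).
\]
Then $\Psi$ vanishes on $D$ and equals $U$ outside $B_{2R_1}$. By
Lemma~\ref{l-soft} and \eqref{e-U},
\begin{equation}\label{e-Psi}
\|\ce\Psi\|_{L^2(\co\cap B_{2R_1})}
\le C\bigl(N^{-5/2}+N^{-2}+R_1^{3/2}/R_2\bigr)\le CN^{-2}.
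\end{equation}

\smallskip\noindent
{\bf Step 2.} {\em The energy is small.}
The function $v=u-\Psi$ is a test function for $u$. Hence
\begin{equation}\label{e-test}
\int\ca\nabla v:\nabla v=-\int\ca\nabla\Psi:\nabla v .
\end{equation}
Let $\cR$ be the rigid motion which Lemma~\ref{l-korn}(a) gives for $v$ on
$H\cap(B_{2R_1}\setminus\overline{B_{R_1}})$. Then $\tilde v=\cR+\zeta(v-\cR)$ is
defined on all of $H\cap B_{R_2}$, it equals $v$ outside $B_{2R_1}$, and
$\|\ce\tilde v\|_{L^2}\le C\|\ce v\|_{L^2}$. Testing the equation for $U$ with
$\tilde v$ gives
\[
\Bigl|\int_{|x|>2R_1}\ca\nabla\Psi:\nabla v\Bigr|
=\Bigl|\int_{H\cap B_{2R_1}}\ca\nabla U:\nabla\tilde v\Bigr|
\le C\frac{R_1^{3/2}}{R_2}\|\ce v\|_{L^2}.
\]
Together with \eqref{e-Psi} and \eqref{e-test} this shows that
$\|\ce v\|_{L^2}\le CN^{-2}$. Consequently $E\le CN^{-2}$, in the notation of
Lemma~\ref{l-chain}.

\smallskip\noindent
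{\bf Step 3.} {\em The first lever is moved.}
Extend $v$ by zero outside $B_{R_2}$. The quarter ball
$e_1+\{x:x_1>0,\ x_3>0,\ |x|<2R_2\}$ lies in $\co$, and $v$ vanishes on the
spherical part of its boundary. By Lemma~\ref{l-korn}(b) the norm of $v$ in
$W^{1,2}((1,2)\times(0,1)^2)$ is at most $CN^{-2}$. So \eqref{e-thin} gives
$|\langle v\rangle_{F_0}|\le CN^{-3/2}$. Since $\Psi=\xi_2e_2$ on $F_0$, we get
$|a_0-1|\le CN^{-3/2}$.

\smallskip
Now Lemma~\ref{l-chain} yields an $\alpha$ with
$|\alpha|\ge k^{N+1}(1-C/N)\ge k^N=2^NN^2$ and
\[
\|u\circ\Lambda-\alpha\cR_*\|_*\le C\,2^NN^{-3/2}\le CN^{-7/2}|\alpha|
\le N^{-2}|\alpha| ,
\]
provided that $N$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-main}]
Choose $N$ so large that Proposition~\ref{p-amp} applies and
\[
\sigma^32^{Np}=\frac{2^{N(p-6)}}{64N^{60}}>1 .
\]
Let $\hat u$ minimize the energy among all functions in $W^{1,2}_D$ which equal
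$\cR_*$ on $\Omega\setminus B_{R_2}$. Comparison with $\zeta_0\cR_*$ gives
$\|\ce\hat u\|_{L^2}\le C$. By Lemma~\ref{l-korn}(b) on $Z$ we obtain
$\|\hat u-\cR_*\|_*\le CR_2^{-1/2}$, which is less than $N^{-2}$ for large $N$.

Equip $W^{1,2}_D$ with the energy inner product. A function is orthogonal to
$\{A^{-1}f:f\in C_c^\infty(\Omega\setminus\overline{B_{R_2}})\}$ if and only if it
vanishes outside $B_{R_2}$. Since $\hat u$ is orthogonal to all such functions, it
lies in the closure of this space. Hence there is an
$f\in C_c^\infty(\Omega\setminus\overline{B_{R_2}})$ such that $u=A^{-1}f$ is a
local solution with amplitude $1$.

By induction, $u\circ\Lambda^j$ has an amplitude of modulus at least $2^{Nj}$ for
every $j$. Since $|\cR_*|\ge\frac12$ on $Z$, there is a $c>0$ such that
\[
\int_\Omega|u|^p\ge\sigma^{3j}\int_Z|u\circ\Lambda^j|^p\ge c\,(\sigma^32^{Np})^j
\]
for all $j$. So $u\notin L^p$.
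\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{c-sg}]
By duality we may assume that $p>6$. Apply Theorem~\ref{t-main} with an exponent
$p_0\in(6,p)$ and let $u=A^{-1}f$. Suppose that there is a consistent
$C_0$-semigroup on $L^p$. Then for large $\tau$ the operator $(A+\tau)^{-1}$ is
bounded on $L^p$, and it is bounded from $L^2$ into $L^6$. By interpolation it maps
$L^r$ into $L^s$ for all $r\in[2,p]$, where
\[
\frac1s-\frac1p=\gamma\Bigl(\frac1r-\frac1p\Bigr),\qquad
\gamma=\frac{1/6-1/p}{1/2-1/p}<1 .
\]
Iterating the identity $u=(A+\tau)^{-1}(f+\tau u)$ gives $u\in L^{p_0}$, a
contradiction. Gaussian upper bounds would imply the existence of such a semigroup.
\end{proof}

\section{Failure of H\"older regularity on polyhedra}\label{s-poly}

The domain in Section~\ref{s-lip} has infinitely many faces. If one only asks for
unbounded solutions, then finitely many suffice.

\begin{theorem}\label{t-poly}
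Let $\ca$ be an isotropic elasticity tensor. Then there are a Lipschitz polyhedron
$\Omega\subset\R^3$ with a vertex at $0$, a union $D$ of two of its faces and an
$f\in C_c^\infty(\Omega)$ with the following properties.
\begin{itemize}
\item[\rm(a)] $A^{-1}f$ is unbounded in every neighbourhood of $0$.
\item[\rm(b)] If $u$ solves \eqref{e-prob} with this $f$ and $u_0=0$, then $u(t)$
is unbounded in every neighbourhood of $0$, for all $t$ outside a discrete subset
of $(0,\infty)$.
\item[\rm(c)] $A$ has an unbounded eigenfunction.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t-scalar}
Let $\ca$ be of type {\rm(S)} with $b=(18+51i)/52$. Let $\Omega=(-1,1)^2\times(0,2)$
and $D=\{x:x_3=0,\ 0\le x_1\le\frac12,\ |x_2|\le\delta x_1\}$. If $\delta>0$ is
small enough, then {\rm(a)} and {\rm(b)} hold for some $f\in C_c^\infty(\Omega)$.
\end{theorem}

We prove the two theorems together. From now on $\ca$ is isotropic in case (E).
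For vectors we write $x=(x_1,y)$ with $y\in\R^2$, and we put
$\omega(\theta)=(\sin\theta,\cos\theta)$.

Two explicit solutions are needed. The first is the response of the free
half-space to a point force. It is an $m\times m$ matrix $G$, smooth on
$\overline H\setminus\{0\}$ and homogeneous of degree $-1$, such that
\begin{equation}\label{e-G}
\int_H\ca\nabla\phi:\nabla(G\eta)=\phi(0)\cdot\eta
\end{equation}
for all $\eta\in\C^m$ and all compactly supported Lipschitz functions $\phi$. In
case (E) this is the Boussinesq--Cerruti tensor \cite[\S8]{LL}. In block form with
respect to $\R\times\R^2$,
\begin{equation}\label{e-BC}
G(\pm e_1)=\frac1{2\pi\mu}
\begin{pmatrix}1&\mp\beta\mathbf j^T\\ \pm\beta\mathbf j&\kappa I\end{pmatrix},
\quad \mathbf j=\binom01,\quad
\beta=\frac{\mu}{2(\lambda+\mu)},\quad \kappa=\frac{\lambda+2\mu}{2(\lambda+\mu)} .
\end{equation}
In case (S) write $b=\frac12(\gamma-\gamma^{-1})$ with $\RRe\gamma>0$, put
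$b_*=\frac12(\gamma+\gamma^{-1})$, and let
\[
G=\frac1{2\pi b_*}\,\partial_3\log\bigl(b_*|x|+bx_1+x_3\bigr).
\]
The argument of the logarithm equals
$\frac\gamma2(|x|+x_1)+\frac1{2\gamma}(|x|-x_1)+x_3$, so it has positive real part
on $\overline H\setminus\{0\}$. Since $b_*^2=1+b^2$, the function $G$ is harmonic
and $-(\partial_3+b\partial_1)G$ is the Poisson kernel $x_3/(2\pi|x|^3)$.
Integration by parts over $\{x_3>s\}$ with $s\downarrow0$ gives \eqref{e-G}.
Moreover,
\begin{equation}\label{e-GS}
G(e_1)=\frac1{\pi(1+\gamma^2)} .
\end{equation}

The second solution is Flamant's solution for a wedge. In polar coordinates
$y=r\omega(\theta)$, with $|\theta|\le\frac\pi2$, it has the form
$U_\xi=\xi\log r+\Psi_\xi(\theta)$, where $\xi\in\C^m$. In case (S) we take
$\Psi_\xi=0$ and $c(\theta)=1$. In case (E) write $\xi=(\xi_1,\tilde\xi)$ and define
\begin{gather*}
\Psi_\xi(0)=0,\qquad
\Psi_\xi'=\Bigl(0,\ -(\tilde\xi\cdot\omega')\,\omega
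-\frac{\lambda}{\lambda+2\mu}(\tilde\xi\cdot\omega)\,\omega'\Bigr),\\
c(\theta)=\mu\begin{pmatrix}1&0\\0&\frac2\kappa\,\omega\otimes\omega\end{pmatrix}.
\end{gather*}
The strain of $U_\xi$ in the $y$-plane is
$r^{-1}(\tilde\xi\cdot\omega)(\omega\otimes\omega
-\frac\lambda{\lambda+2\mu}\omega'\otimes\omega')$, so the stress in this plane is
$\frac{2\mu}{\kappa r}(\tilde\xi\cdot\omega)\,\omega\otimes\omega$. Hence in both
cases
\begin{equation}\label{e-flam}
\ca\nabla U_\xi:\nabla w=\ca\nabla w:\nabla U_\xi
=r^{-1}c(\theta)\xi\cdot\partial_rw
\end{equation}
for every $w$ which does not depend on $x_1$.

We now define the cones. Let $c_\pm>0$ be fixed and let $\eps>0$ be a new small
parameter. Constants may depend on everything except $\eps$. In case (E) let
$I_\pm\subset(-\frac\pi3,\frac\pi3)$ be open intervals and $y_0=(0,-\eps)$. In case
(S) only the sign $+$ occurs, $I_+=(-\frac\pi2,\frac\pi2)$ and $y_0=0$. Put
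\begin{gather*}
K_\pm=\{(x_1,y):\pm x_1>0,\ y=|x_1|(y_0+r\omega(\theta))
\text{ with }r>0,\ \theta\in I_\pm\},\\
K_\eps=H\cup K_+\cup K_-.
\end{gather*}
In case (E) this is a half-space with two low ridges along the $x_1$-axis. In case
(S) it is $H$. We use $(r,\theta)$ as coordinates on the sections $x_1=\pm1$ of
$K_\pm$. Let
\[
\ell_\pm=\frac1{c_\pm\eps},\qquad r_\pm=\eps e^{-\ell_\pm}.
\]
The clamped set $T_\eps$ is the closed cone whose sections are as follows. In case
(E) they are the tips $\{r\cos\theta\le r_\pm/2\}$ of the two ridges. In case (S)
the section is the boundary segment $\{r\le r_+/2,\ |\theta|=\pi/2\}$. In both
cases they lie in $\{r\le r_\pm\}$.

Let $\varrho(x)=\max_i|x_i|$ and $\Sigma=K_\eps\cap\{\varrho=1\}$. Let $X_\eps$ be
the space of all $v\in W^{1,2}(K_\eps\cap\{\varrho<1\})$, extended homogeneously
of degree $0$, which are homogeneous and vanish on $T_\eps$. Its norm is given by
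$\|v\|^2=\int_\Sigma(|v|^2+|\nabla v|^2)$. For $z\in\C$ define the bilinear form
\[
a_z(v,w)=\int_\Sigma\ca\nabla(\varrho^zv):\nabla(\varrho^{-1-z}w).
\]
Let $\Sigma_H$, $X_H$ and $a_z^H$ be the corresponding objects for $H$, without a
clamped set.

Suppose that $\phi\in W^{1,2}(K_\eps)$ vanishes on $T_\eps$, near $0$ and near
infinity. Then $\tilde\phi(x)=\int_0^\infty t^{-z-1}\phi(tx)\,dt$ is homogeneous of
degree $z$, and integration along rays gives
\begin{equation}\label{e-mellin}
\int_{K_\eps}\ca\nabla\phi:\nabla(\varrho^{-1-z}w)=a_z(\varrho^{-z}\tilde\phi,w).
\end{equation}
Every $v\in X_\eps$ is of the form $\varrho^{-z}\tilde\phi$. So $a_z(\cdot,w)=0$ if
and only if $\varrho^{-1-z}w$ solves the transposed problem away from $0$. In the
same way, $a_z(v,\cdot)=0$ if and only if $\varrho^zv$ solves the original problem
away from $0$.

Apply Lemma~\ref{l-korn}(a) on the intersections of $H$, $K_+$ and $K_-$ with
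$\{\varrho<1\}$, which are convex. This gives the G\aa rding inequality
\begin{equation}\label{e-gard}
\RRe a_z(v,\overline v)\ge c\|v\|^2-C\|v\|_{L^2(\Sigma)}^2\qquad(|z|\le1),
\end{equation}
uniformly in $\eps$. In case (S) it is immediate. Hence $a_z$ defines a Fredholm
operator of index zero from $X_\eps$ into its dual.

\begin{lemma}\label{l-half}
Let $g_\eta=\varrho\,G\eta$. For all $\xi,\eta\in\C^m$ one has the following.
\begin{itemize}
\item[\rm(a)] If $v\in X_H$ and $a_0^H(v,\cdot)=0$, then $v$ is constant.
\item[\rm(b)] $a_0^H(\cdot,g_\eta)=0$.
\item[\rm(c)] $a_z^H(\xi,g_\eta)=-z\,\xi\cdot\eta+O(|z|^2|\xi||\eta|)$ for $|z|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the function $v\in W^{1,2}(H\cap B_1)$ is a solution away from $0$. A point
has capacity zero, so $v$ is continuous at $0$ by Lemma~\ref{l-flat}. Being
homogeneous of degree $0$, it is constant. Statement (b) follows from \eqref{e-G}
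and \eqref{e-mellin}. For (c), note that
\[
a_z^H(\xi,g_\eta)=z\int_{\Sigma_H}\ca(\xi\otimes\nabla\varrho):\nabla(G\eta)
+O(|z|^2|\xi||\eta|).
\]
Inserting $\phi=\chi(\varrho)\xi$ with $\chi(0)=1$ into \eqref{e-G} shows that the
integral equals $-\xi\cdot\eta$.
\end{proof}

We next compute the effect of the clamping. Let
$\Delta_\pm=\Sigma\cap\{x_1=\pm1,\ |y|<2\eps\}$. These sets contain
$\Sigma\setminus\Sigma_H$. Let $a_z^\pm$ be the part of the integral $a_z$ over
$\Delta_\pm$. On $\Delta_\pm$ define
\[
\Theta_\xi=\ell_\pm^{-1}\bigl(s\,\xi+\min\{1,s,\ell_\pm-s\}\,\Psi_\xi(\theta)\bigr),
\qquad s=\log(r/r_\pm),
\]
on the part of the sector where $r_\pm<r<\eps$. Put $\Theta_\xi=0$ on the part where
$r\le r_\pm$, and $\Theta_\xi=\xi$ on the rest of $\Delta_\pm$. Finally set
\[
C_\pm=\int_{I_\pm}c(\theta)\,d\theta,\qquad
\eps_*=\eps\,\bigl(\log(1/\eps)\bigr)^{1/2}.
\]

\begin{lemma}\label{l-ridge}
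Let $|z|\le1$, $|\xi|,|\eta|\le1$ and $w\in X_\eps$. Then
$\|w\|_{L^2(\Delta_\pm)}\le C\eps_*\|w\|$ and
\begin{gather*}
|a_z^\pm(\Theta_\xi,w)|+|a_z^\pm(w,\Theta_\xi)|\le C\eps_*\|w\|,\\
a_z^\pm(\Theta_\xi,\Theta_\eta)=\eps\,c_\pm C_\pm\xi\cdot\eta+O(\eps^{3/2}).
\end{gather*}
\end{lemma}

\begin{proof}
Integration in $r$ up to $\frac12$ and the Cauchy--Schwarz inequality give
\begin{equation}\label{e-log}
\int_{I_\pm}|w(r,\theta)|^2\,d\theta\le C\log(1/r)\,\|w\|^2\qquad(0<r<\tfrac14).
\end{equation}
The same holds for polar coordinates about $y=0$ in the half-plane. This implies
the first estimate. Since $w$ vanishes on $T_\eps$, the Poincar\'e and trace
inequalities on $\{r<r_\pm\}$ give
\begin{equation}\label{e-tip}
\int_{I_\pm}|w(r_\pm,\theta)|^2\,d\theta\le C\|w\|^2 .
\end{equation}

Let $\nabla'$ denote the gradient with the $x_1$-derivative replaced by $0$. On
$\Delta_\pm$ homogeneity gives $\partial_1w=\mp y\cdot\nabla_yw$. Therefore
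$\nabla(\varrho^\tau w)=\nabla'w+O(\eps|\nabla'w|+|w|)$ for $|\tau|\le2$. The
function $\Theta_\xi$ is uniformly bounded. Its gradient $\nabla'\Theta_\xi$
differs from $\ell_\pm^{-1}1_{\{r_\pm<r<\eps\}}\nabla U_\xi$ only where $0<s<1$ or
$\ell_\pm-1<s<\ell_\pm$, and there by $O(\eps/r)$. Consequently, in
$L^2(\Delta_\pm)$,
\[
\nabla(\varrho^\tau\Theta_\xi)=\ell_\pm^{-1}1_{\{r_\pm<r<\eps\}}\nabla U_\xi+O(\eps),
\]
and the main term has norm $O(\eps^{1/2})$. By \eqref{e-flam}, both
$a_z^\pm(\Theta_\xi,w)$ and $a_z^\pm(w,\Theta_\xi)$ are equal to
\[
\ell_\pm^{-1}\int_{I_\pm}c(\theta)\xi\cdot\bigl(w(\eps,\theta)-w(r_\pm,\theta)\bigr)d\theta
+O\bigl(\eps\|\nabla'w\|_{L^2(\Delta_\pm)}+\eps^{1/2}\|w\|_{L^2(\Delta_\pm)}\bigr).
\]
The second estimate follows from \eqref{e-log} and \eqref{e-tip}. For the third,
take $w=\Theta_\eta$.
\end{proof}

\begin{proposition}\label{p-exp}
Suppose that the matrix
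\[
M=\sum_\pm c_\pm\,G(\pm e_1)^TC_\pm
\]
has an eigenvalue with negative real part. Then for all small $\eps>0$ there are
$z\in\C$ with $-\frac12<\RRe z<0$ and $w\in X_\eps\setminus\{0\}$ such that
$a_z(\cdot,w)=0$.
\end{proposition}

\begin{proof}
Fix $R>\|M\|$. Throughout the proof $|z|\le R\eps$.

\smallskip\noindent
{\bf Step 1.} {\em Approximate solutions.}
Let $v_\xi\in X_\eps$ be equal to $\Theta_\xi$ on $\Delta_\pm$ and to $\xi$ on the
rest of $\Sigma$. By a cut-off on $\{x_1=\pm1,\ |y|<4\eps\}$, modify $g_\eta$ to a
function $\tilde g_\eta$ which equals $G(\pm e_1)\eta$ for $|y|\le2\eps$. Since
$g_\eta$ is smooth there, $\|\tilde g_\eta-g_\eta\|_{X_H}\le C\eps|\eta|$. Let
$w_\eta\in X_\eps$ be equal to $\Theta_{G(\pm e_1)\eta}$ on $\Delta_\pm$ and to
$\tilde g_\eta$ on the rest of $\Sigma$.

For a constant $\xi$ the integrand of $a_z(\xi,\cdot)$ contains the factor $z$, and
the sets $\Delta_\pm$ have area $O(\eps^2)$. Hence Lemmas~\ref{l-half} and
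\ref{l-ridge} give, for $|\xi|,|\eta|\le1$ and $v\in X_\eps$,
\begin{gather}
|a_z(v_\xi,v)|+|a_z(v,w_\eta)|\le C\eps_*\|v\|,\label{e-res}\\
a_z(v_\xi,w_\eta)=(\eps M-z)\xi\cdot\eta+O(\eps^{3/2}).\label{e-main}
\end{gather}

\smallskip\noindent
{\bf Step 2.} {\em Invertibility on complements.}
Let
\[
X^0=\Bigl\{v\in X_\eps:\int_{\Sigma_H}v=0\Bigr\},\qquad
Y^0=\Bigl\{w\in X_\eps:\int_{\Sigma_H}w\cdot\overline{g_\eta}=0
\text{ for all }\eta\Bigr\}.
\]
For small $\eps$ one has $X_\eps=X^0\oplus\{v_\xi\}=Y^0\oplus\{w_\eta\}$, with
uniformly bounded projections. We claim that for small $\eps$
\begin{equation}\label{e-infsup}
\|v\|\le C\sup\{|a_z(v,w)|:w\in Y^0,\ \|w\|\le1\}\qquad(v\in X^0).
\end{equation}
If not, there are $\eps_n\to0$, corresponding numbers $z_n$, and normalized
$v_n\in X^0$ for which the supremum tends to $0$. By \eqref{e-res} the functionals
$a_{z_n}(v_n,\cdot)$ then tend to $0$ in norm on all of $X_{\eps_n}$. Along a
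subsequence, $v_n$ converges to some $v$ weakly in $X_H$ and strongly in
$L^2(\Sigma_H)$. If $w\in X_H$ vanishes in a conical neighbourhood of the
$x_1$-axis, then its extension by zero belongs to $X_{\eps_n}$ for large $n$. So
$a_0^H(v,w)=0$. These $w$ are dense in $X_H$, because points have capacity zero in
the two-dimensional set $\Sigma_H$. By Lemma~\ref{l-half}(a) the function $v$ is
constant. It has mean zero, so $v=0$. The first estimate of Lemma~\ref{l-ridge} now
gives $\|v_n\|_{L^2(\Sigma)}\to0$, and \eqref{e-gard} gives $\|v_n\|\to0$. This
contradiction proves \eqref{e-infsup}.

\smallskip\noindent
{\bf Step 3.} {\em Reduction to a matrix.}
The spaces $X^0$ and $Y^0$ have the same codimension. So $a_z$ induces an operator
of index zero from $X^0$ into the dual of $Y^0$, which is invertible by
\eqref{e-infsup}. Hence there is a unique $\tilde v_\xi\in X^0$ such that
$a_z(v_\xi+\tilde v_\xi,\cdot)$ vanishes on $Y^0$. It is linear in $\xi$ and
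holomorphic in $z$, and $\|\tilde v_\xi\|\le C\eps_*|\xi|$ by \eqref{e-res}. Define
the matrix $S_\eps(z)$ by
\[
S_\eps(z)\xi\cdot\eta=a_z(v_\xi+\tilde v_\xi,w_\eta).
\]
By \eqref{e-res} and \eqref{e-main},
$S_\eps(z)=\eps M-z+O(\eps^{3/2}+\eps_*^2)$. Thus
$\eps^{-1}S_\eps(\eps\zeta)\to M-\zeta$ uniformly for $|\zeta|\le R$. By Hurwitz's
theorem, for small $\eps$ there is a $z$ with $-\frac12<\RRe z<0$ and
$\det S_\eps(z)=0$. Then $a_z(v,\cdot)=0$ for some $v\ne0$. Since the index is zero,
also $a_z(\cdot,w)=0$ for some $w\ne0$.
\end{proof}

In case (E) we remove the tips, that is, we let $K=K_\eps\setminus T_\eps$, and we
let $D_K$ be the union of the two new faces. Extension by zero identifies the
functions on $K$ which vanish on $D_K$ with the functions on $K_\eps$ which vanish
on $T_\eps$. In case (S) let $K=H$ and $D_K=T_\eps$.

\begin{lemma}\label{l-dual}
Let $z$ and $w$ be as in Proposition~\ref{p-exp}. Let $\Omega$ be a bounded
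Lipschitz domain with an admissible set $D$, and suppose that $(\Omega,D)$
coincides with $(K,D_K)$ near $0$. Then there is a $V\in L^2\setminus\{0\}$ such
that $\int_\Omega Au\cdot V=0$ for every $u\in\dom(A)$ which is bounded near $0$.
\end{lemma}

\begin{proof}
Let $W=\varrho^{-1-z}w$, and let $\chi$ be a cut-off function with small support
which equals $1$ near $0$. Since $-\frac12<\RRe z<0$, one has
$\chi W\in L^2\setminus W^{1,2}$. If $\phi\in W^{1,2}_D$ vanishes near $0$, then
\eqref{e-mellin}, applied to $\chi\phi$, gives
\[
\int\ca\nabla\phi:\nabla(\chi W)
=\int\bigl(\ca\nabla\phi:(W\otimes\nabla\chi)-\ca(\phi\otimes\nabla\chi):\nabla W\bigr).
\]
The right-hand side is a bounded functional on $W^{1,2}_D$. By the Lax--Milgram
lemma it equals $\int\ca\nabla\phi:\nabla W_0$ for some $W_0\in W^{1,2}_D$. Put
$V=\chi W-W_0$. Then $V\ne0$, and $\int\ca\nabla\phi:\nabla V=0$ for all
$\phi\in W^{1,2}_D$ which vanish near $0$.

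Let $\chi_r$ vanish on $B_r$ and equal $1$ outside $B_{2r}$, with
$|\nabla\chi_r|\le2/r$. Test the equation for $u$ with $\chi_rV$ and the equation
for $V$ with $\chi_ru$. Subtraction gives
\[
\int Au\cdot\chi_rV
=\int\bigl(\ca\nabla u:(V\otimes\nabla\chi_r)-\ca(u\otimes\nabla\chi_r):\nabla V\bigr).
\]
In the $L^2$ norm on $\Omega\cap(B_{2r}\setminus B_r)$ one has, for small $r$,
\[
\|V\|+r\|\nabla V\|\le Cr^{1/2-\RRe z},\qquad \|u\|+r\|\nabla u\|\le Cr^{3/2}.
\]
The first bound follows from the homogeneity of $W$ and from
$W_0\in W^{1,2}\subset L^6$. The second follows from the boundedness of $u$ and
Caccioppoli's inequality. Hence $|\int Au\cdot\chi_rV|\le Cr^{-\RRe z}$, which tends
to $0$ as $r\downarrow0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-poly}]
For small $h>0$ let
\[
I_+=\tfrac\pi4+(-h,2h),\qquad I_-=\tfrac\pi4+(-2h,h),\qquad
c_+=\frac2{3h},\qquad c_-=\frac1{3h},
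\]
and put $P_\pm=\langle\omega\otimes\omega\rangle_{I_\pm}$. By \eqref{e-BC},
\[
2\pi M=\begin{pmatrix}
3&\frac{2\beta}\kappa\,\mathbf j^T(2P_+-P_-)\\[3pt]
-\beta\mathbf j&2(2P_++P_-)
\end{pmatrix}.
\]
The lower right block is positive definite. Taking the Schur complement, we see
that $\det M$ has the sign of
\begin{equation}\label{e-sign}
3+\frac{\beta^2}\kappa\,\mathbf j^T(2P_+-P_-)(2P_++P_-)^{-1}\mathbf j .
\end{equation}
We compute in the orthonormal basis $\omega(\frac\pi4),\omega'(\frac\pi4)$. There
$\mathbf j=2^{-1/2}(1,-1)^T$ and, with $J_h=\operatorname{diag}(1,h)$,
\[
P_\pm=J_h\left(\begin{pmatrix}1&\pm\frac12\\ \pm\frac12&1\end{pmatrix}+O(h^2)\right)J_h .
\]
It follows that
\[
(2P_+-P_-)(2P_++P_-)^{-1}
=J_h\left(\frac1{35}\begin{pmatrix}9&16\\16&9\end{pmatrix}+O(h^2)\right)J_h^{-1}.
\]
So \eqref{e-sign} equals $-8\beta^2/(35\kappa h)+O(1)$. Since $\beta,\kappa>0$, we
can fix $h$ with $\det M<0$. The real matrix $M$ then has a negative eigenvalue,
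and Proposition~\ref{p-exp} applies. Fix a small $\eps$.

We check that $K$ is a Lipschitz epigraph in the direction $n=(0,\omega(\frac\pi4))$.
Each truncated ridge is defined by $\pm x_1>0$ together with three linear
inequalities, two for the sides and
$x_3>-(\eps-r_\pm/2)(\pm x_1)$ for the new face. As $\frac\pi4\in I_+\cap I_-$, these
three inequalities and $x_3>0$ are preserved if one adds a vector from a narrow
cone $\Gamma$ around $n$. If the sum violates $\pm x_1>0$, then the inequality for
the new face shows that it lies in $H$. Hence $K+\Gamma\subset K$. Let
\[
\Omega=K\cap\{s_1e_1+s_2e_2+s_3n:|s_1|,|s_2|,|s_3|<1\},\qquad
D=D_K\cap\overline\Omega .
\]
In the coordinates $s$, the set $\Omega$ lies over a square, between the graph of a
small piecewise linear Lipschitz function and the plane $s_3=1$. So it is a
Lipschitz polyhedron, and $D$ consists of two of its faces.

Let $V$ be as in Lemma~\ref{l-dual} and choose $f\in C_c^\infty(\Omega)$ with
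$\int f\cdot V\ne0$. Then (a) holds. The solution in (b) is
$u(t)=(I-e^{-tA})A^{-1}f$. The function
\[
t\mapsto\int Au(t)\cdot V=\int(f-e^{-tA}f)\cdot V
\]
is analytic on $(0,\infty)$ and has a non-zero limit at infinity. Its zeros are
therefore isolated, which proves (b). Finally, the eigenfunctions of $A$ are total
in $L^2$, so one of them does not annihilate $V$. This proves (c).
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t-scalar}]
The given $b$ corresponds to $\gamma=1+\frac32i$. Take $c_+=1$. Then $C_+=\pi$, and
\eqref{e-GS} gives
\[
M=\frac1{1+\gamma^2}=\frac1{-\frac14+3i},
\]
which has negative real part. Every small $\delta$ is of the form
$r_+/2=\frac12\eps e^{-1/\eps}$ with a small $\eps$. So Proposition~\ref{p-exp} and
Lemma~\ref{l-dual} apply, and (a) and (b) follow as in the previous proof.
\end{proof}

\begin{remark}
In Theorem~\ref{t-scalar} the cube can be replaced by any bounded smooth domain
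which coincides with $H$ near $D$. The polyhedron in Theorem~\ref{t-poly} is not
convex. We do not know whether an isotropic elastic body with a convex or smooth
shape can have an unbounded displacement under a smooth load.
\end{remark}

\end{document}
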